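# A short proof of Cheng's bound for restricted $L^2$-norms of base change lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved an optimal bound, on average over Maass newforms of prime level, for the $L^2$-norm of a quadratic base change lift restricted to the modular curve. His proof passes through an explicit Ichino formula and a double Kuznetsov analysis of triple product $L$-values. We give a direct proof using one theta function, Bessel's inequality and an elementary lattice point count. It also yields a pointwise bound.

## 1. Introduction

Let $\mathcal K$ be a real or imaginary quadratic field of discriminant $D$ and narrow class number one, with ring of integers $\mathcal O$. Let $q\nmid D$ be prime. Let $\mathcal B_q$ be an orthonormal basis of cuspidal Hecke–Maass newforms on $X_0(q)=\Gamma_0(q)\backslash\mathbb H$, for the measure $d\mu=dx\,dy/y^2$. The spectral parameter of $f\in\mathcal B_q$ is $t_f\in\mathbb R\cup i(-\frac12,\frac12)$.

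Let $f_{\mathcal K}$ be the base change newform, of $L^2$-norm one on $\Gamma_0(q\mathcal O)\backslash(\mathbb H\times\mathbb H)$ or $\Gamma_0(q\mathcal O)\backslash\mathbb H^3$ for the hyperbolic measure. Let $F_f$ be its restriction to the standard copy of $\mathbb H$. This is a function on $X_0(q)$.

**Theorem A** (Cheng [Ch, Theorem 1.2]). *For all $T>1$ and $\varepsilon>0$,*
$$\sum_{f\in\mathcal B_q,\ |t_f|\le T}\ \int_{X_0(q)}|F_f|^2\,d\mu\ \ll_{D,T,\varepsilon}\ q^\varepsilon .$$

**Previous work.** Cheng's proof is the only one I know. It follows Blomer's proof [Bl] that $\sum_f\|f\|_4^4\ll q^\varepsilon$. Cheng first makes Ichino's triple product formula explicit, which requires the evaluation of local period integrals. He then expands $F_f$ spectrally and bounds the resulting moment of degree eight $L$-functions. This step uses Kim–Shahidi functoriality, a Ramanujan exponent below $1/6$, approximate functional equations, two applications of the Kuznetsov formula, and Blomer's character sum estimates.

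**What is new.** We prove Theorem A in full without these steps. In particular, Cheng's special value formula is bypassed: we neither use it nor reprove it. No result of [Ch] or [Bl] is used. The proof gives the following stronger statement, which appears to be new.

Let $\Gamma^*$ be generated by $\Gamma_0(q)$ and the Fricke involution $w_q:z\mapsto-1/(qz)$. Call $z=x+iy$ *reduced* if it has the largest imaginary part in its $\Gamma^*$-orbit.

**Theorem B.** *For every reduced $z$,*
$$\sum_{f\in\mathcal B_q,\ |t_f|\le T}|F_f(z)|^2\ \ll_{D,T,\varepsilon}\ q^\varepsilon\cdot\begin{cases}q^{-1}+y^2,&y\le1,\\ q^{-1},&y\ge1.\end{cases}$$

**Method and credit.** We write $F_f(z)$ as a multiple of the inner product of $f$ with a theta function $\Theta_z$. By Bessel's inequality it then suffices to bound $\|\Theta_z\|$, which is a counting problem.

This strategy comes from the work of Steiner, Khayutin and Nelson on fourth moments of eigenforms; see [KNS], which deduces an analogue of Blomer's theorem for compact surfaces. From [KNS] we also borrow the choice of fundamental domain and the division of the count into two cases. Reduced points are used as in Harcos–Templier [HT]. Theta kernels for base change go back to Kudla [Ku] and Asai [As], and the unfolding follows Niwa's method as presented in [Bo]. We borrow only these ideas. Everything beyond the standard facts of §2 and a classical Bessel integral is proved here.

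**Notation.** Put $M=|D|$, $\chi=\left(\frac D\cdot\right)$, $e(s)=e^{2\pi is}$, $\tau=u+iv$ and $S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. Let $\delta=0$ if $D>0$ and $\delta=1$ if $D<0$. The conjugate of $\alpha\in\mathcal K\subset\mathbb C$ is $\alpha'$, and $\mathrm N\alpha=\alpha\alpha'$. Unless otherwise indicated, implied constants depend only on $D,T,\varepsilon$.

## 2. Standard facts

**Fourier expansions.** With $t=t_f$, we have
$$f(\tau)=\rho_f\sqrt v\sum_{n\ne0}\lambda_f(n)K_{it}(2\pi|n|v)\,e(nu),$$
$$F_f(z)=\tilde\rho_f\,y\sum_{0\ne\alpha\in\mathcal O}\tilde\lambda_f(\alpha)\,W_t(\alpha,y)\,e\Big(x\frac{\alpha-\alpha'}{\sqrt D}\Big),\tag{1}$$
where
$$W_t(\alpha,y)=\begin{cases}K_{it}(2\pi|\alpha|y/\sqrt M)\,K_{it}(2\pi|\alpha'|y/\sqrt M),&D>0,\\ K_{2it}(4\pi|\alpha|y/\sqrt M),&D<0.\end{cases}$$

The Hecke eigenvalues $\lambda_f(n)$ are real, and $\lambda_f(-1)=\pm1$ is the parity of $f$. The number $\tilde\lambda_f(\alpha)$ is $\lambda_f(\operatorname{sgn}\mathrm N\alpha)$ times the Hecke eigenvalue of $f_{\mathcal K}$ at the ideal $(\alpha)$. By the definition of base change, the local roots of $L(s,f_{\mathcal K})$ at a prime of norm $p^j$ are the $j$-th powers of those of $L(s,f)$ at $p$. The latter are a pair $a_p^{\pm1}$ if $p\ne q$, and the single root $\lambda_f(q)$ if $p=q$.

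We use the trivial bounds
$$\lambda_f(n)\ll|n|,\qquad y|W_t(\alpha,y)|\le yW_{i/2}(\alpha,y)\ll e^{-\pi y(|\alpha|+|\alpha'|)/\sqrt M}.\tag{2}$$

**Atkin–Lehner theory.** The newform $f_{\mathcal K}$ is an eigenfunction of the Fricke involution. Hence $|F_f|$ is $\Gamma^*$-invariant (see [BHMM, §2]).

**The first coefficients.** Let $|t_f|\le T$. The Rankin–Selberg method gives
$$|\rho_f|^{-2}\asymp qL(1,\operatorname{Ad}f),\qquad|\tilde\rho_f|^{-2}\asymp q^2L(1,\operatorname{Ad}f_{\mathcal K}).$$
Iwaniec's bound [Iw] is $L(1,\operatorname{Ad}f)\ll q^\varepsilon$. The Hoffstein–Lockhart bound [HL], with Banks [Ba] for the twist, is
$$L(1,\operatorname{Ad}f_{\mathcal K})=L(1,\operatorname{Ad}f)L(1,\operatorname{Ad}f\otimes\chi)\gg q^{-\varepsilon}.$$
Therefore
$$|\tilde\rho_f|^2\ll q^{-1+\varepsilon}|\rho_f|^2.\tag{3}$$
This is our only analytic input about $L$-functions. Cheng's proof needs the same lower bound.

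**Binary theta functions.** The dual of the even lattice $(\mathcal O,\mathrm N)$ is $\mathcal O^\vee=\mathcal O/\sqrt D$. Write its elements as $\alpha=\frac12(m-k/\sqrt D)$, with $m,k\in\mathbb Z$. For $h\in\mathcal O^\vee/\mathcal O$ and $a,b\in\mathbb R$, put
$$\theta_h(\tau;a,b)=\sqrt v\sum_{\alpha\in h}e\Big(\frac u4\Big(m^2-\frac{(k+2a)^2}D\Big)-\frac{b(k+a)}D\Big)\exp\Big(-\frac{\pi v}2\Big(m^2+\frac{(k+2a)^2}M\Big)\Big).$$
This is $\sqrt v$ times the Siegel theta function of [Bo, §4] with characteristics $(b/\sqrt D,-a/\sqrt D)$. In particular,
$$\theta_0(\tau;0,b)=\sqrt v\sum_{\alpha\in\mathcal O}e\Big(u\,\mathrm N\alpha+b\frac{\alpha-\alpha'}{\sqrt D}\Big)e^{-\pi v(|\alpha|^2+|\alpha'|^2)}.\tag{4}$$

For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)$, the vector $\theta=(\theta_h)$ satisfies the classical transformation law [Bo, Theorem 4.1]
$$\theta(\gamma\tau;a,b)=\Big(\frac{c\tau+d}{|c\tau+d|}\Big)^{\delta}\,U(\gamma)\,\theta(\tau;(a,b)\gamma).\tag{5}$$
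Here $U$ is the Weil representation, which is unitary. If $\gamma\in\Gamma_0(M)$, then $U(\gamma)_{00}=\chi(d)$ and $U(\gamma)_{0h}=0$ for $h\neq0$ (see [Sch, §4]).

## 3. The theta kernel

**Lemma 1.** *For $0\ne\alpha\in\mathcal O$,*
$$\tilde\lambda_f(\alpha)=\sum_{n\ge1,\ n\mid\alpha,\ q\nmid n}\chi(n)\,\lambda_f(\mathrm N\alpha/n^2).$$

*Proof.* After removing the common factor $\lambda_f(\operatorname{sgn}\mathrm N\alpha)$, both sides factor over the rational primes $p$.

If $p\mid qD$, only $n=1$ contributes to the factor at $p$, and the identity follows at once from the local roots. For the other split primes, it is the Hecke relation
$$\lambda_f(p^i)\lambda_f(p^j)=\sum_{0\le l\le\min(i,j)}\lambda_f(p^{i+j-2l}).$$
For the other inert primes, the eigenvalue at $(p^j)$ is $E_j=a_p^{2j}+a_p^{2j-4}+\dots+a_p^{-2j}$. Since $E_j+E_{j-1}=\lambda_f(p^{2j})$, we get $E_j=\sum_{l=0}^j(-1)^l\lambda_f(p^{2j-2l})$. ∎

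Fix $z=x+iy$. Let $\varphi(\zeta)=\zeta^\delta e^{-\pi|\zeta|^2}$ for $\zeta\in\mathbb C$. For $w=(c,d)\in\mathbb Z^2$, put
$$\Psi(\tau;w)=\varphi\Big(\frac{y(c\tau+d)}{\sqrt{Mv}}\Big)\,\theta(\tau;cx,dx).$$
The factor $\zeta^\delta$ cancels the automorphy factor in (5), so
$$\Psi(\gamma\tau;w)=U(\gamma)\Psi(\tau;w\gamma)\qquad(\gamma\in\mathrm{SL}_2(\mathbb Z)).\tag{6}$$

Let $\chi^*(c,d)=\chi(d)$ if $M\mid c$, and $\chi^*(c,d)=0$ otherwise. Our kernel is
$$\Theta_z(\tau)=y\sum_{w\in q\mathbb Z\times\mathbb Z}\chi^*(w)\,\Psi_0(\tau;w).$$
By (6) it is $\Gamma_0(qM)$-invariant. Inner products and norms involving $\Theta_z$ are taken on $\Gamma_0(qM)\backslash\mathbb H$.

The majorant $\sum_{w\in\mathbb Z^2}|\Psi(\tau;w)|$ is $\mathrm{SL}_2(\mathbb Z)$-invariant and is $O_z(v)$ for $v\ge\frac12$. So we may integrate the series against a cusp form term by term.

**Lemma 2.** *For $f\in\mathcal B_q$,*
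$$\langle\Theta_z,f\rangle=4\,\frac{\overline{\rho_f}}{\tilde\rho_f}\,F_f(z).$$

*Proof.* The terms with $q\mid d$ have $w\in q\mathbb Z^2$, so by (6) their sum is $\Gamma_0(M)$-invariant. Since $q\nmid M$, the trace of $f$ from level $qM$ to level $M$ equals its trace from level $q$ to level $1$. This vanishes because $f$ is new. So these terms contribute nothing.

Every other $w$ with $\chi^*(w)\neq0$ is uniquely $n$ times the bottom row of some $\gamma\in\Gamma_0(qM)$, with $n\ge1$ and $(n,qM)=1$. By (6), its term is $y\chi(n)\Psi_0(\gamma\tau;(0,n))$. We unfold, gaining a factor $2$ from $\pm\gamma$, and integrate over $u$ using (4). This gives
$$\langle\Theta_z,f\rangle=2\overline{\rho_f}\,y\sum_{n\ge1,\ q\nmid n}\chi(n)\sum_{0\ne\alpha\in\mathcal O}\lambda_f(\mathrm N\alpha)\,e\Big(nx\frac{\alpha-\alpha'}{\sqrt D}\Big)\,I(n,\alpha),$$
where
$$I(n,\alpha)=\int_0^\infty\varphi\Big(\frac{ny}{\sqrt{Mv}}\Big)e^{-\pi v(|\alpha|^2+|\alpha'|^2)}K_{it}(2\pi|\mathrm N\alpha|v)\,\frac{dv}v.$$

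We claim that $I(n,\alpha)=2W_t(n\alpha,y)$. Put $A=\pi n^2y^2/M$. For $D>0$, substitute $s=2A/v$ in Macdonald's formula [Wa, §13.71]
$$\int_0^\infty\exp\Big(-\frac s2-\frac{a^2+b^2}{2s}\Big)K_\nu\Big(\frac{ab}s\Big)\frac{ds}s=2K_\nu(a)K_\nu(b),$$
with $a=2\sqrt{\pi A}\,|\alpha|$ and $b=2\sqrt{\pi A}\,|\alpha'|$.

For $D<0$, put $B=2\pi|\alpha|^2$ and use
$$K_{it}(Bv)=\frac12\int_{\mathbb R}e^{-Bv\cosh s+its}\,ds,\qquad\sqrt{\frac A\pi}\int_0^\infty e^{-A/v-Cv}\frac{dv}{v^{3/2}}=e^{-2\sqrt{AC}},$$
with $C=B(1+\cosh s)=2B\cosh^2(s/2)$. Then
$$I(n,\alpha)=\frac12\int_{\mathbb R}e^{-2\sqrt{2AB}\cosh(s/2)+its}\,ds=2K_{2it}(2\sqrt{2AB}),$$
as claimed.

The same evaluation at $t=i/2$, together with (2), justifies interchanging the sums with the $v$-integral. Now group the terms by the value of $n\alpha$, and apply Lemma 1 and (1). ∎

To estimate $\Theta_z$ we use a second expansion. For a real polynomial $P=cX^2+kX+b$ and a pair $\xi=(m,P)$ with $m\in\mathbb R$, put
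$$\|P\|^2=|2cz+k|^2+\frac{P(x)^2}{y^2},\qquad\Delta(P)=k^2-4bc,$$
$$|\xi|^2=m^2+\|P\|^2,\qquad Q(\xi)=Dm^2-\Delta(P).$$
For $\ell\in\{1,q\}$, define the lattices
$$L_\ell=\{P:\ c\in q\mathbb Z,\ k\in\ell\mathbb Z,\ b\in\mathbb Z\},\qquad\Lambda_\ell=\ell\mathbb Z\times L_\ell.$$

**Lemma 3.** *Let $\ell=1$ and $\gamma\in\Gamma_0(q)$, or let $\ell=q$ and $\gamma\in\Gamma_0(q)S$. Then*
$$\Theta_z(\gamma(\ell^2\tau))=\ell v\sum_{0\ne\xi\in\Lambda_\ell}C(\xi,v)\,e\Big(\frac{uQ(\xi)}{4D}\Big),$$
*where $C(\xi,v)$ is independent of $u$, and $C(\xi,v)\ll e^{-v|\xi|^2/(2M)}$ uniformly in $q,z,\gamma$.*

*Proof.* Put $\omega(w)=\chi^*(w\gamma^{-1})$, which is periodic modulo $M$. Since $(q\mathbb Z\times\mathbb Z)\gamma=(q/\ell)\mathbb Z\times\ell\mathbb Z$, equation (6) gives
$$\Theta_z(\gamma\tau)=y\sum_hU(\gamma)_{0h}\sum_{c\in(q/\ell)\mathbb Z}\ \sum_{d\in\ell\mathbb Z}\omega(c,d)\,\Psi_h(\tau;(c,d)).$$
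Insert the series for $\theta_h$ and fix $c,m,k$. Apart from $\omega$, the factor depending on $d$ is
$$G(d)=\varphi\Big(\frac{y(c\tau+d)}{\sqrt{Mv}}\Big)\,e\Big(-\frac{d(cx^2+kx)}D\Big).$$
Poisson summation gives
$$\sum_{d\in\ell\mathbb Z}\omega(c,d)G(d)=\frac1\ell\sum_{b\in\ell^{-1}\mathbb Z}\hat\omega(c,b)\int_{\mathbb R}G(s)\,e(-bs/D)\,ds,$$
where $\hat\omega(c,b)=M^{-1}\sum_{j\bmod M}\omega(c,\ell j)e(b\ell j/D)$. Clearly $|\hat\omega|\le1$. Also $\hat\omega(0,0)=0$, because $\omega(nw)=\chi(n)\omega(w)$ for $(n,M)=1$ and $\chi$ is nontrivial.

Put $P=cX^2+kX+b$. The substitution $s=-cu+s_1\sqrt{Mv}/y$ turns the integral into a Gaussian Fourier transform, with value
$$\frac{\sqrt{Mv}}y\,e\Big(\frac{cuP(x)}D\Big)\Big(i\sqrt{\frac vM}\Big(cy+\frac{P(x)}y\Big)\Big)^{\delta}\exp\Big(-\frac{\pi v}M\Big(c^2y^2+\frac{P(x)^2}{y^2}\Big)\Big).$$

Multiply by the remaining factors of $\theta_h$, and put $\xi=(m,P)$. Since $(k+2cx)^2-4cP(x)=\Delta(P)$, the dependence on $u$ is exactly $e(uQ(\xi)/4D)$. The product of the two Gaussians is at most $e^{-\pi v|\xi|^2/(4M)}$. As $\pi/4>1/2$, this absorbs the linear factor that appears when $\delta=1$.

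Thus $\Theta_z(\gamma\tau)$ is $v/\ell$ times a series of the stated form over $0\ne\xi\in\ell^{-1}\Lambda_\ell$. Replace $\tau$ by $\ell^2\tau$ and $\xi$ by $\xi/\ell$. ∎

## 4. Counting

Let $\mathcal F$ be the usual fundamental domain for $\mathrm{SL}_2(\mathbb Z)$. Then $\mathcal F\cup\bigcup_{j=0}^{q-1}S(\mathcal F+j)$ is a fundamental domain for $\Gamma_0(q)$. So is its image under $w_q$, namely
$$w_q\mathcal F\ \cup\ \bigcup_{j=0}^{q-1}\frac{\mathcal F+j}q.\tag{7}$$
In particular, every reduced $z$ has $y\ge1/(2q)$.

A reduced $z$ also satisfies, for all integers $(c,d)\ne(0,0)$,
$$|cz+d|\ge q^{-1/2},\qquad\text{and}\qquad|cz+d|\ge1\ \text{ if }q\mid c.\tag{8}$$
To see this, first let $c,d$ be coprime. If $q\mid c$, then $(c,d)$ is the bottom row of some $\gamma\in\Gamma_0(q)$, and $y\ge\operatorname{Im}\gamma z=y/|cz+d|^2$. Otherwise it is the top row of some $\gamma\in\Gamma_0(q)$, and $y\ge\operatorname{Im}w_q\gamma z=y/(q|cz+d|^2)$. In general, divide by $g=\gcd(c,d)$, noting that $g\ge q$ if $q$ divides $c$ but not $c/g$.

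Let $\mathcal P_1$ be the set of pairs of nonzero $\xi_1,\xi_2\in\Lambda_1$ with $Q(\xi_1)=Q(\xi_2)$. Let $\mathcal P_q$ be the set of all pairs of nonzero $\xi_1,\xi_2\in\Lambda_q$. Let $N_\ell(R)$ count the pairs in $\mathcal P_\ell$ with $|\xi_1|,|\xi_2|\le R$.

**Lemma 4.** *Let $z$ be reduced with $y\le1$, and put $H=1+y\sqrt q$. Then $|\xi|\ge1$ for all nonzero $\xi\in\Lambda_1$. Moreover, for $R\ge1$ and $\ell\in\{1,q\}$,*
$$\ell N_\ell(R)\ll H^2R^{2+\varepsilon}(1+\sigma)^6,\qquad\text{where }\sigma=R/\sqrt q.$$

*Proof.* If $m\ne0$, then $|\xi|\ge1$. If $(c,k)\ne(0,0)$, then $|2cz+k|\ge1$ by (8). Otherwise $|\xi|=|b|/y\ge1$.

We next show that
$$A(R):=\#\{P\in L_1:\|P\|\le R\}\ll HR(1+\sigma)^2,\tag{9}$$
$$B(R):=\#\{0\ne P\in L_q:\|P\|\le R\}\ll H\sigma(1+\sigma)^2.\tag{10}$$

The plane lattice $\mathbb Zz+\mathbb Z$ has covolume $y$. By (8), its shortest vector has length $\lambda\ge q^{-1/2}$. Its points lie on lines parallel to that vector, spaced $y/\lambda\gg\lambda$ apart. So the number of lattice points in any disc of radius $r$ is
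$$\ll(1+r/\lambda)(1+r\lambda/y)\ll1+r\sqrt q+r^2/y.$$

For (9), note that $\|P\|\le R$ implies $|c|\le R/y$ and
$$|cz^2+kz+b|=|P(x)+iy(2cx+k+icy)|\le2Ry.$$
Choose $c\in q\mathbb Z$ first and the point $kz+b$ second. Using $qy\ge\frac12$, we get
$$A(R)\ll\Big(1+\frac R{qy}\Big)\big(1+Ry\sqrt q+R^2y\big)\ll HR(1+\sigma)^2.$$

For (10), the point $(2cz+k)/q$ lies in $\mathbb Zz+\mathbb Z$ and has modulus at most $\sigma q^{-1/2}$. By (8) there are $O(\sigma^2)$ nonzero such points, and none if $\sigma<1$. Each allows at most $1+2Ry$ values of $b$. The point $0$ allows at most $2Ry$ nonzero values of $b$. Since $Ry\le H\sigma$, (10) follows.

*The case $\ell=q$.* The number of nonzero $\xi\in\Lambda_q$ with $|\xi|\le R$ is at most
$$B(R)+\frac{2R}q\,(1+B(R))\ll H\sigma(1+\sigma)^3.$$
Square this and use $q\sigma^2=R^2$.

*The case $\ell=1$.* The condition $Q(\xi_1)=Q(\xi_2)$ reads
$$D(m_1-m_2)(m_1+m_2)=\Delta(P_1)-\Delta(P_2).$$

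If both sides are nonzero, they have absolute value at most $MR^2$. By the divisor bound, $P_1$ and $P_2$ then leave $O(R^\varepsilon)$ choices for $m_1,m_2$. This gives $O(R^\varepsilon A(R)^2)$ pairs.

If both sides vanish, there are $O(R)$ choices for $m_1,m_2$. Also $k_1^2\equiv k_2^2\pmod q$, because $q$ divides $c_1$ and $c_2$. Since $q$ is prime, one of $P_1\pm P_2$ lies in $L_q$, and it has norm at most $2R$. This gives $O\big(RA(R)(1+B(2R))\big)$ pairs.

By (9) and (10), both counts satisfy the stated bound. ∎

## 5. Proofs of the theorems

**Theorem B for $y\le1$.** Put $\mathcal R_\ell=\{\tau:|u|\le1/\ell,\ v\ge1/(2q)\}$. Since $w_q\mathcal F=S(q\mathcal F)$, the domain (7) lies in $\mathcal R_1\cup S(q^2\mathcal R_q)$. The index $[\Gamma_0(q):\Gamma_0(qM)]$ depends only on $D$. Hence $\|\Theta_z\|^2$ is at most a sum of $O(1)$ integrals
$$J=\int_{\mathcal R_\ell}|\Theta_z(\gamma(\ell^2\tau))|^2\,\frac{du\,dv}{v^2},$$
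with $\ell$ and $\gamma$ as in Lemma 3.

Insert the expansion of Lemma 3 and open the square. For $\ell=1$, first enlarge the $u$-range to $[-2M,2M]$, so that only pairs with $Q(\xi_1)=Q(\xi_2)$ survive. For $\ell=q$, estimate the $u$-integral trivially. Writing $r^2=|\xi_1|^2+|\xi_2|^2$, we get in both cases
$$J\ll\ell\sum_{\mathcal P_\ell}\int_{1/(2q)}^\infty e^{-vr^2/(2M)}\,dv\ll\ell\sum_{\mathcal P_\ell}\frac{e^{-r^2/(4Mq)}}{r^2}.$$

By Lemma 4, every pair has $r>1$. Splitting into ranges $R/2<r\le R$ and applying Lemma 4 again gives
$$\|\Theta_z\|^2\ll H^2\sum_{R=2,4,8,\dots}R^\varepsilon\Big(1+\frac R{\sqrt q}\Big)^6e^{-R^2/(16Mq)}\ll q^\varepsilon(1+qy^2).$$

The forms $f\in\mathcal B_q$ are orthogonal on $\Gamma_0(qM)\backslash\mathbb H$, with norms depending only on $D$. Lemma 2, the bound (3) and Bessel's inequality now give
$$\sum_{|t_f|\le T}|F_f(z)|^2\ll q^{-1+\varepsilon}\sum_{f\in\mathcal B_q}|\langle\Theta_z,f\rangle|^2\ll q^{-1+\varepsilon}\|\Theta_z\|^2\ll q^{2\varepsilon}(q^{-1}+y^2).$$

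**Theorem B for $y\ge1$.** Here (1), (2) and Lemma 1 give $F_f(z)\ll|\tilde\rho_f|$. By (3), it remains to show that $\sum_{|t_f|\le T}|\rho_f|^2\ll1$.

We have $K_{it}(s)\sim\sqrt{\pi/(2s)}\,e^{-s}$ as $s\to\infty$, uniformly for $|t|\le T$. So there is $Y=Y(T)>1$ with $K_{it_f}(2\pi v)\gg1$ for $Y\le v\le Y+1$ and $|t_f|\le T$. The rectangle $[0,1)\times[Y,Y+1]$ injects into $X_0(q)$. Let $g$ equal $e(u)$ on this rectangle and $0$ elsewhere on $X_0(q)$. Then $\|g\|\le1$ and $|\langle f,g\rangle|\gg|\rho_f|$, so Bessel's inequality gives the claim. ∎

**Theorem A.** The function $|F_f|$ is $\Gamma^*$-invariant, and $\Gamma_0(q)$ has index two in $\Gamma^*$. Every $\Gamma^*$-orbit contains a reduced point with $|x|\le\frac12$, and such a point has $y\ge1/(2q)$. Theorem B therefore gives
$$\sum_{|t_f|\le T}\int_{X_0(q)}|F_f|^2\,d\mu\ll q^\varepsilon\left(\int_{1/(2q)}^1\Big(\frac1q+y^2\Big)\frac{dy}{y^2}+\frac1q\int_1^\infty\frac{dy}{y^2}\right)\ll q^\varepsilon.\qquad∎$$
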